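# A short proof of the maxmin theorems for games with bounded entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valizadeh and Gohari proved that a player whose only randomness is an i.i.d. source $X$, leaked to her opponent through $Y$, has maxmin value $\mathcal J_{\rm cav}(H(X|Y))$ in a repeated zero-sum game. We give a short proof that uses no blocks, typical sets, extraction theorem or source-simulation theorem. The player looks up her past observations in a fixed, randomly chosen table. A variance computation shows that the opponent cannot exploit her next action unless he can guess her entire past, and a counting argument shows that he cannot guess it. The same lemma proves the companion theorem on secret correlation in teams. It also improves the convergence rate from $O(T^{-1/4}\sqrt{\log T})$ to $O(T^{-1/2}\sqrt{\log T})$, and the exponent $1/2$ is optimal.

## 1. Introduction

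All alphabets are finite, logarithms are natural, and $x^t=(x_1,\dots,x_t)$. The set of probability laws on $\mathcal A$ is $\Delta(\mathcal A)$.

At stage $t=1,2,\dots$, a maximizer plays $A_t\in\mathcal A$ and the minimizer, Bob, simultaneously plays $B_t\in\mathcal B$. Bob may randomize freely. For strategies $\sigma,\tau$ and for $p\in\Delta(\mathcal A)$, put
$$\lambda_T(\sigma,\tau)=\frac1T\sum_{t\le T}\mathbb E\,u(A_t,B_t),\qquad g(p)=\min_b\sum_a p(a)u(a,b).$$

The *maxmin value* is $v$ if some $\sigma$ ensures $\liminf\lambda_T\ge v$ against every $\tau$, and every $\sigma$ has a reply $\tau$ with $\limsup\lambda_T\le v$. We prove the following stronger pair of properties.

**(a)** There are a strategy $\sigma$ and a constant $C_0$ such that $\lambda_T(\sigma,\tau)\ge v-C_0\sqrt{(\log T)/T}$ for all $\tau$ and all $T\ge2$.

**(b)** For every $\sigma$ there is a $\tau$ such that $\lambda_T(\sigma,\tau)\le v$ for all $T$.

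### The game with a leaked source

Let $(X_t,Y_t)$ be i.i.d. copies of $(X,Y)$. Before stage $t$ the maximizer, Alice, sees $X_t$, and Bob sees $Y_t$. Both see all past actions. Alice's action must be a deterministic function of what she has seen.

For $h\ge0$ let $\mathcal J(h)=\max\{g(p):H(p)\le h\}$, and let $\mathcal J_{\rm cav}$ be the least concave majorant of $\mathcal J$. The main theorem is the following.

**Theorem 1.** *Properties (a) and (b) hold with $v=\mathcal J_{\rm cav}(H(X|Y))$. In particular, this is the maxmin value.*

### The team game

Now the maximizer is a team, and $\mathcal A=\mathcal A_1\times\dots\times\mathcal A_m$. Its members see all past actions and randomize independently, so $A_t$ has a product law given their common history. After stage $t$, Bob sees only his own action and a signal $S_t$ drawn from a fixed channel $N(\cdot|A_t)$.

Call a law of $(R,Q,A,S)$ *feasible* if it has the form $p(r,q)\,p(a|q)\,N(s|a)$, every $p(\cdot|q)$ is a product law on $\mathcal A$, and
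$$H(Q,A\mid S,R)\ge H(Q\mid R).\tag{1}$$
Its *payoff* is $\sum_r p(r)\,g(p_{A|R=r})$.

**Theorem 2.** *Let $v$ be the maximum payoff of a feasible law with $|\mathcal R|=2$ and $|\mathcal Q|=2|\mathcal A|$. Then (a) and (b) hold, whether or not the team also sees the signals. In particular, $v$ is the maxmin value.*

### Previous work

Following Neyman and Okada [7], Gossner and Vieille [3] found the value in Theorem 1 for constant $Y$. Gossner and Tomala [1, 2] found the value in Theorem 2 when the team sees the signals. These proofs use the method of types.

In the generality above, both values are due to Valizadeh and Gohari [8], who also simplified the earlier arguments. Their strategy for Theorem 1 is built in four steps:

1. Prove a leftover hash lemma for conditional collision entropy.
2. Smooth it using typical sets, so as to extract nearly uniform secret bits.
3. Turn these bits into a block of actions by a source-simulation theorem quoted from Han [4].
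4. Chain the blocks, each using the randomness gathered in the previous one.

For Theorem 2 they also need a start-up block, a version of the simulation that tolerates imperfect inputs, and an induction that controls the error from block to block.

Their later paper [9] replaces steps 1–3 by one Rényi-entropy inequality, proved by Riesz–Thorin interpolation, and keeps the blocks. It gives the best rate we know of for the first game, $O(T^{-1/4}\sqrt{\log T})$, with strategies that depend on $T$ (Corollary 7 of the arXiv version). It also obtains $O(T^{-1/2}\sqrt{\log T})$ for a different game, in which the whole source is revealed in advance.

### What is new

The new contribution is the construction and analysis of the maximizer's strategy. The earlier proofs make a long block of actions look ideal. Since payoffs add over stages, it is enough to make the *next* action look ideal, and a variance computation does this. One short lemma then replaces all the steps above, for both theorems. The rate in (a), attained by a single strategy for all horizons, is a by-product.

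The proofs of (b) are the known entropy arguments of [2, 3, 7, 8], included for completeness. Sections 2 and 3 form a complete proof of Theorem 1.

Apart from basic properties of entropy and convex sets, we use only **Hoeffding's inequality** [5]: if $L$ is a sum of $t$ independent variables with values in $[-c,c]$, then
$$\mathbb P(L\le \mathbb EL-x)\le e^{-x^2/(2c^2t)}\qquad(x\ge0).$$

The ingredients have precedents. Step 1 below is the second-moment idea behind leftover hashing [6], applied to a single move. Step 2 is the threshold argument familiar from information-spectrum converses [4]. The table is a random tree code, and random maps with entries drawn from the target law appear in [9]. Our "surplus" corresponds to the entropy variation of [1, 2]. Spending a few stages to save up randomness is also done in [8].

## 2. Random tables

Suppose that a *move* $q\in\mathcal Q$ produces a *secret* $z\in\mathcal Z$ and a *signal* $s\in\mathcal S$ with probability $K(z,s|q)$. The *surplus* of $\mu\in\Delta(\mathcal Q)$ is
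$$\delta(\mu)=H(Z,S\mid Q)-H(S),\qquad\text{where }(Q,Z,S)\sim\mu(q)K(z,s|q).$$
In Theorem 1 the move will be Alice's action, the secret will be $X$, and the signal will be $Y$ together with her action. The surplus is then $H(X|Y)-H(\mu)$, the randomness received minus the randomness spent.

A *table* is a map $f$ from finite words over $\mathcal Z$, including the empty word, to $\mathcal Q$. It defines a process in which $Q_t=f(Z^{t-1})$ and $(Z_t,S_t)$ is drawn from $K(\cdot,\cdot|Q_t)$. Thus
$$\mathbb P_f(z^t,s^t)=\prod_{i\le t}K\big(z_i,s_i\mid f(z^{i-1})\big).\tag{2}$$
An observer who knows $f$ and sees the signals has the *forecast*
$$\pi_t=\mathbb P_f(Q_t=\cdot\mid S^{t-1}).$$

**Lemma.** *For every finite set $M\subset\Delta(\mathcal Q)$ there is a constant $C=C(K,M)$ with the following property. If $\mu_1,\mu_2,\ldots\in M$ satisfy $\sum_{i\le t}\delta(\mu_i)\ge C\sqrt{t\log t}$ for all large $t$, then some table $f$ satisfies*
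$$\sum_{t=1}^\infty\mathbb E_f\|\pi_t-\mu_t\|_2^2<\infty .$$

**Proof.** Draw a table $F$ with independent entries, where $F(z)\sim\mu_{t+1}$ for each word $z$ of length $t$. Run the process with this table. The symbols $\mathbb P,\mathbb E$ include the choice of $F$, and the observer knows $F$.

By (2), the first $t$ stages use only entries at words of length less than $t$. Hence:

> $(\ast)$ The entries at words of length $t$ are independent of the collection formed by the entries at shorter words and the first $t$ stages.

Fix $t$. Let $w(z)=\mathbb P_F(Z^t=z\mid S^t)$ be the observer's posterior on $\mathcal Z^t$. Let $\hat Z$ be his best guess of $Z^t$, that is, the first maximizer of $w$ in some fixed order.

*Step 1: the forecast error is at most the guessing probability.* We have
$$\pi_{t+1}(q)=\sum_{z\in\mathcal Z^t}w(z)\,\mathbf 1\{F(z)=q\}.$$
By (2), $w$ depends only on $S^t$ and the entries at words of length less than $t$. So by $(\ast)$, given $w$, the indicators are independent with mean $\mu_{t+1}(q)$. The sum therefore has conditional mean $\mu_{t+1}(q)$ and conditional variance at most $\mu_{t+1}(q)\sum_z w(z)^2$. Summing over $q$ gives
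$$\mathbb E\|\pi_{t+1}-\mu_{t+1}\|_2^2\le\mathbb E\sum_z w(z)^2\le\mathbb E\max_z w(z)=\mathbb P(\hat Z=Z^t).\tag{3}$$

*Step 2: there is only one guess per signal sequence.* Let $\nu_i$ be the law of the signal when the move has law $\mu_i$, and put
$$L_t=\sum_{i\le t}\log\frac{\nu_i(S_i)}{K(Z_i,S_i\mid Q_i)}.$$
Fix the table. For each $s^t$, the event $\{\hat Z=Z^t,\ L_t\ge2\log t\}$ contains at most one outcome $(z^t,s^t)$. By (2), this outcome has probability
$$e^{-L_t}\prod_{i\le t}\nu_i(s_i)\le t^{-2}\prod_{i\le t}\nu_i(s_i).$$
Summing over $s^t$ and averaging over the table gives
$$\mathbb P(\hat Z=Z^t)\le t^{-2}+\mathbb P(L_t<2\log t).\tag{4}$$

*Step 3: $L_t$ is large.* By $(\ast)$, under $\mathbb P$ the triples $(Q_i,Z_i,S_i)$ are independent, with laws $\mu_i(q)K(z,s|q)$. So the terms of $L_t$ are independent, with means $\delta(\mu_i)$. They lie almost surely in $[-c,c]$, for some $c>0$ depending only on $K$ and $M$.

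Take $C=3c$. For large $t$ we have $\mathbb EL_t-2\log t\ge2c\sqrt{t\log t}$, so Hoeffding's inequality gives $\mathbb P(L_t<2\log t)\le t^{-2}$.

By (3) and (4), $\mathbb E\|\pi_{t+1}-\mu_{t+1}\|_2^2\le2t^{-2}$ for large $t$. The series in the lemma therefore has finite mean over $F$, so it converges for almost every table. ∎

We apply the lemma to a sequence that alternates between two laws and occasionally uses a third to build up surplus.

**Corollary.** *Let $G:\Delta(\mathcal Q)\to\mathbb R$ be Lipschitz. Let $\alpha_0,\alpha_1,\alpha_2\in\Delta(\mathcal Q)$, and let $\gamma_1,\gamma_2\ge0$ have sum $1$. Suppose that*
$$\delta(\alpha_0)>0,\qquad\gamma_1\delta(\alpha_1)+\gamma_2\delta(\alpha_2)\ge0.$$
*Then some table $f$ satisfies, for all $T\ge2$,*
$$\frac1T\sum_{t\le T}\mathbb E_fG(\pi_t)\ge\gamma_1G(\alpha_1)+\gamma_2G(\alpha_2)-O\Big(\sqrt{\tfrac{\log T}{T}}\Big).$$

**Proof.** Take $C$ from the lemma for $M=\{\alpha_0,\alpha_1,\alpha_2\}$, and fix $\kappa>C/\delta(\alpha_0)$. Set $\mu_t=\alpha_0$ whenever $\lfloor\kappa\sqrt{t\log t}\rfloor$ increases. This happens $n_t=\kappa\sqrt{t\log t}+O(1)$ times up to stage $t$. At the $j$-th remaining stage, use $\alpha_1$ if $\lfloor\gamma_1j\rfloor$ increases and $\alpha_2$ otherwise. For every real function $\phi$ on $M$,
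$$\sum_{i\le t}\phi(\mu_i)=n_t\,\phi(\alpha_0)+(t-n_t)\big(\gamma_1\phi(\alpha_1)+\gamma_2\phi(\alpha_2)\big)+O(1).$$

Taking $\phi=\delta$ shows that the lemma applies. By Cauchy–Schwarz, its table satisfies $\sum_{t\le T}\mathbb E_f\|\pi_t-\mu_t\|_2=O(\sqrt T)$. Taking $\phi=G$ and using the Lipschitz property finishes the proof. ∎

## 3. Proof of Theorem 1

We first recall the usual description of the envelope. Let $\Gamma\subset\mathbb R^2$ be the convex hull of the compact set $\{(H(p),g(p)):p\in\Delta(\mathcal A)\}$. Then
$$\mathcal J_{\rm cav}(h)=\max\{y:(x,y)\in\Gamma,\ x\le h\}.\tag{5}$$
Indeed, the right side is concave in $h$ and at least $\mathcal J(h)$. Conversely, a mixture with $\sum_r\gamma_rH(p_r)=h-d$ and $d\ge0$ satisfies $\sum_r\gamma_rg(p_r)\le\sum_r\gamma_r\mathcal J(H(p_r)+d)\le\mathcal J_{\rm cav}(h)$.

Put $h=H(X|Y)$. A maximizer in (5) lies on the boundary of the planar set $\Gamma$, so it is a mixture of two of the generating points. Thus there are $\alpha_1,\alpha_2\in\Delta(\mathcal A)$ and weights $\gamma_1,\gamma_2$ with
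$$\gamma_1H(\alpha_1)+\gamma_2H(\alpha_2)\le h,\qquad\gamma_1g(\alpha_1)+\gamma_2g(\alpha_2)=v.$$

**Proof of (a).** If $h=0$, every $\alpha_r$ of positive weight is a pure action. Repeating the best of these secures $v$.

Suppose $h>0$. Take the move $Q_t=A_t$, the secret $Z_t=X_t$ and the signal $S_t=(Y_t,A_t)$, with $(X_t,Y_t)$ drawn independently of the move. Then
$$\delta(\mu)=H(X,Y)-\big(H(Y)+H(\mu)\big)=h-H(\mu).$$
The corollary applies with $G=g$ and with any pure action as $\alpha_0$. Let $f$ be its table, and let Alice use the deterministic strategy
$$A_t=f(X_1,\dots,X_{t-1}).$$

Bob's action $B_t$ is a function of $S^{t-1}$, $Y_t$ and his private randomness. The last two are jointly independent of $(X^{t-1},Y^{t-1})$, which determines $(S^{t-1},A_t)$. So $A_t$ and $B_t$ are independent given $S^{t-1}$, and
$$\mathbb E\,u(A_t,B_t)\ge\mathbb E_f\,g(\pi_t).$$
The corollary now gives (a).

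**Proof of (b).** Fix $\sigma$. Define a pure strategy for Bob recursively: at stage $t$ he plays a best reply to the conditional law $\rho_t$ of $A_t$ given $(Y^t,A^{t-1})$. Then $\lambda_T=\frac1T\sum_{t\le T}\mathbb E\,g(\rho_t)$.

Both strategies are pure, so $(Y^T,A^T)$ is a function of $(X^T,Y^T)$. Also, $Y_t$ is independent of $(Y^{t-1},A^{t-1})$. The chain rule gives
$$TH(Y)+\sum_{t\le T}\mathbb EH(\rho_t)=H(Y^T,A^T)\le TH(X,Y).$$
Hence the point $\frac1T\sum_{t\le T}\mathbb E\,(H(\rho_t),g(\rho_t))$ of $\Gamma$ has first coordinate at most $h$. Its second coordinate is $\lambda_T$, so $\lambda_T\le v$ by (5). ∎

## 4. Proof of Theorem 2

Given a law $p(r,q)p(a|q)N(s|a)$, take the secret to be the action profile, and set
$$K(a,s|q)=p(a|q)N(s|a),\qquad\alpha_r=p_{Q|R=r},\qquad G(\mu)=g\Big(\sum_q\mu(q)\,p(\cdot|q)\Big).$$
If $p(r)=0$, choose $\alpha_r$ arbitrarily. The payoff of the law is $\sum_rp(r)G(\alpha_r)$. By the chain rule, (1) is equivalent to
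$$\sum_rp(r)\,\delta(\alpha_r)=H(A,S\mid Q,R)-H(S\mid R)\ge0.\tag{6}$$

It suffices to prove (a) when the team does not see the signals, and (b) when it does.

**Proof of (a).** Take an optimal law, which exists by compactness, with $\mathcal R=\{1,2\}$. Add a move $q_0$ for which $p(\cdot|q_0)$ is uniform on $\mathcal A$, and let $\alpha_0$ be the point mass at $q_0$. Then $\delta(\alpha_0)$ equals $H(A|S)$ computed for uniform $A$.

Suppose $\delta(\alpha_0)>0$. Let $f$ be the table given by the corollary with $\gamma_r=p(r)$. Each team member computes $Q_t=f(A^{t-1})$ and plays her own factor of the product law $p(\cdot|Q_t)$. Bob's action depends only on $S^{t-1}$ and his private randomness. Given these, $A_t$ has law $\sum_q\pi_t(q)p(\cdot|q)$. Hence $\mathbb E\,u(A_t,B_t)\ge\mathbb E_fG(\pi_t)$, and (a) follows.

Suppose $\delta(\alpha_0)=0$. Then each signal can arise from at most one profile, so $S$ always determines $A$. Now (6) reads $H(S|Q,R)\ge H(S|R)$. Thus $S$, and hence $A$, is independent of $Q$ given $R$. So every $p_{A|R=r}$ with $p(r)>0$ is a product law, and playing the best of these independently at each stage secures $v$.

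**Proof of (b).** Fix $\sigma$. At each stage, let Bob play a pure best reply to the law of $A_t$ given $S^{t-1}$. His actions are then functions of the past signals, so $A_t$ has a product law given $(A^{t-1},S^{t-1})$.

Let $I$ be uniform on $\{1,\dots,T\}$ and independent of the play. Put
$$R=(I,S^{I-1}),\qquad Q=(I,A^{I-1},S^{I-1}),\qquad(A,S)=(A_I,S_I).$$
Since $R$ is a function of $Q$, this law has the required form. Its payoff is $\lambda_T$. It satisfies (6) because
$$H(A,S\mid Q,R)=\tfrac1TH(A^T,S^T)\ge\tfrac1TH(S^T)=H(S\mid R).$$

It remains to shrink the alphabets. Consider a nonempty bounded polytope defined by $x\ge0$ and $k$ linear equations. A linear function attains its maximum over it at a vertex, and a vertex has at most $k$ nonzero coordinates. We use this twice.

First, for each $r$, vary $\alpha_r$ while keeping $\sum_q\alpha_r(q)p(\cdot|q)$ fixed. These $|\mathcal A|$ equations force total mass one, and they fix $G(\alpha_r)$ and $H(S|R=r)$. Maximize the linear function $H(A,S|Q,R=r)$. This leaves at most $|\mathcal A|$ points in the support of $\alpha_r$ and does not decrease $\delta(\alpha_r)$.

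Second, vary the weights $p(r)$ while keeping $\sum_rp(r)$ and $\sum_rp(r)\delta(\alpha_r)$ fixed. Maximize the payoff. This leaves at most two values of $R$, and so at most $2|\mathcal A|$ values of $Q$.

The resulting law is feasible and has payoff at least $\lambda_T$. Hence $\lambda_T\le v$. ∎

## 5. The exponent 1/2 in Theorem 1 is optimal

Consider matching pennies: $u(a,b)=\mathbf 1\{a=b\}$ on $\{0,1\}^2$. By concavity of entropy,
$$g(p)=\min(p(0),p(1))\le \frac{H(p)}{2\log2}.$$
Let $X$ consist of two fair bits. Let $Y$ equal $X$ or an erasure symbol, according to an independent fair coin. Then $H(X|Y)=\log2$ and $v=1/2$.

Fix any strategy of Alice, and let Bob reply as in Section 3. Let $D$ be the number of erasures in $Y^T$. Given $Y^T=y$, the word $A^T$ takes at most $\min(2^T,4^D)$ values. The symbols $Y_{t+1},\dots,Y_T$ are independent of $(Y^t,A^t)$, so $\rho_t$ is also the law of $A_t$ given $(Y^T,A^{t-1})$. Therefore
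$$\mathbb E\Big[\sum_{t\le T}H(\rho_t)\,\Big|\,Y^T=y\Big]=H(A^T\mid Y^T=y)\le\min(T,2D)\log2 .$$
Since $2D-T$ is a sum of $T$ independent fair signs,
$$\lambda_T\le\frac{\mathbb E\min(T,2D)}{2T}=\frac12-\frac{\mathbb E|2D-T|}{4T}=\frac12-\Theta(T^{-1/2}).$$
So in general the rate in Theorem 1 can be improved by at most the factor $\sqrt{\log T}$, even if Alice knows the horizon.
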